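\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Webs of projective spaces and Cartan--Fubini extension]{Minimal rational curves, webs of projective spaces and Cartan--Fubini extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan--Fubini extension theorem of Hwang and Mok does not apply when the varieties of minimal rational tangents are unions of linear spaces. We treat this case for unsplit families of rational curves on Fano manifolds of Picard number one other than projective space. We prove that every local biholomorphism preserving these varieties extends to a birational map. When they are finite, the extension is an isomorphism; this was known for families of lines.
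\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Liouville, a local conformal transformation of a smooth quadric of dimension at least three is the restriction of an automorphism. The null directions of the quadric are the directions of its lines, and in this form the statement makes sense for any Fano manifold $X$ of Picard number one. Given a minimal family $\KK$ of rational curves on $X$, the directions of its members through a general point $x$ form the {\it variety of minimal rational tangents} $\Cc_x\subset\Pp(T_xX)$. If $(X',\KK')$ is another such pair, we call {\bf local equivalence} a biholomorphism $\varphi$ between connected open subsets of $X$ and $X'$ such that $d\varphi(\Cc_x)=\Cc'_{\varphi(x)}$ for general $x$. The Cartan--Fubini extension problem asks whether $\varphi$ comes from a global map.

Hwang and Mok \cite{HM01,HM04} proved that $\varphi$ extends to an isomorphism, unless $\Cc_x$ is a finite union of linear spaces $\Pp^{k-1}$, $k\ge1$. We refer to the latter as the {\bf linear} case. It includes $\Pp^n$, where every local biholomorphism is a local equivalence. In all other instances, $X$ carries a web whose leaves are immersed projective spaces $\Pp^k$. Examples with $k=1$ are found on all Fano threefolds of Picard number one except $\Pp^3$ and the quadric. Examples with $k=2,4,8$ are the varieties of reductions of Iliev and Manivel \cite{IM}. Applications of the extension theorem have required separate arguments in the linear case, see \cite{Hw07,Hw09}.

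The problem for $k=1$ was raised in \cite[p.~566]{HM01}. Hwang \cite{Hw17} solved it for families of lines in a projective embedding. For other smooth rational curves with $k=1$, he proved that $\varphi$ extends to an algebraic correspondence, and he showed with a family of conics that this correspondence can be multivalued. For $k\ge2$, these results apply only if one already knows that $\varphi$ sends minimal curves to minimal curves. But a local equivalence is only required to send leaves to leaves, and its restriction to a leaf could a priori be any holomorphic map.

Recall that $\KK$ is {\bf unsplit} if its members do not degenerate to reducible or multiple curves. This holds for lines, for curves of degree one with respect to an ample bundle, and for curves of least degree among all rational curves of $X$. Our main result (Theorem \ref{thm:main}) is that {\it in the linear case, if $X\ne\Pp^n$ and both families are unsplit, every local equivalence extends to a birational map}. Together with the theorem of Hwang and Mok, this gives birational extension for all unsplit families, $\Pp^n$ being the only exception. Hwang's conics show that unsplitness cannot be dropped.

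We then prove (Theorem \ref{thm:iso}) that {\it the extension is an isomorphism when $k=1$}. This includes for instance quartic double solids, where the minimal curves are not lines of any embedding. For $k\ge2$ we obtain an isomorphism only under an additional hypothesis. We do not know whether it is needed; section \ref{sec:remarks} describes the phenomenon that it rules out.

The proof relies on the duality between $X$ and the space $T$ of leaves. In section \ref{sec:webs}, we show that every branch of the web has non trivial monodromy along the leaves of some other branch. The leaves meeting a given leaf form a subvariety of $T$, and we prove in section \ref{sec:duality} that a germ of this subvariety determines a point of $X$ (Proposition \ref{prop:key}). This is the new ingredient. It combines the monodromy with the intersection numbers of two sections of a ruled surface, as in Mori's bend-and-break. In section \ref{sec:extension} we use it twice, to show that $\varphi$ is algebraic and then that it is single-valued. Continuation along chains of curves is the method of \cite{HM01}, and the use of jets of subvarieties of $T$ comes from \cite{Hw17}, as does the division into these two steps.

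\section{Webs of projective spaces and their monodromy}\label{sec:webs}

\subsection{Minimal rational tangents}

We work over $\CC$. Let $X$ be a Fano manifold of dimension $n$ and Picard number one. It is simply connected, $\mathrm{Pic}(X)\simeq\mathbb Z$, and it has no nonzero holomorphic form of positive degree. A {\it minimal family} is an irreducible component $\KK$ of $\mathrm{RatCurves}^n(X)$ whose members through a general point form a nonempty proper family. It is {\it unsplit} if $\KK$ itself is proper. The universal family over $\KK$ is a $\Pp^1$-bundle \cite[II.2]{Ko}.

From now on, $\Cc_x$ is a union of $d$ linear spaces of dimension $k-1$. We use the following known description, see \cite[Theorem 3.1]{Ar} and \cite[Section 2]{Hw07}; the bijection in the last item uses the birationality of the tangent map \cite{HM04}.

\begin{prop}\label{prop:structure}
There are smooth irreducible quasi-projective varieties $U$ and $T$, a $\Pp^k$-bundle $\rho:U\to T$ and an \'etale morphism $\mu:U\to X$ such that
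\begin{itemize}
\item $\mu$ maps general lines in the fibers of $\rho$ birationally onto general members of $\KK$;
\item over a dense Zariski open set $X_0\subset X$, the map $\mu$ is a finite covering, and $u\mapsto\Pp(d\mu(\ker d\rho_u))$ is a bijection from $\mu^{-1}(x)$ onto the set of components of $\Cc_x$.
\end{itemize}
\end{prop}

If $k=n$, then $\mu:\Pp^n\to X$ is an isomorphism. {\it We assume $k<n$ in the sequel.}

We call {\it leaves} the fibers of $\rho$, or their images in $X$. For $u\in U$ and $x=\mu(u)$, we denote by
\begin{itemize}
\item $P_u\simeq\Pp^k$ the fiber of $\rho$ through $u$, and $P_u^0=P_u\cap\mu^{-1}(X_0)$;
\item $\rho_u:(X,x)\to T$ the composition of $\rho$ with the local inverse of $\mu$ at $u$;
\item $L_u$ the germ at $x$ of the fiber of $\rho_u$, and $F_u=T_xL_u$.
\end{itemize}
Near a point of $X_0$, the maps $\rho_u$ define a web of $d$ foliations. Since $\mu$ is \'etale, a general line of a general leaf avoids any given subvariety of codimension two of $X$.

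\subsection{Local properties of the web}

\begin{lemma}\label{lem:disjoint}
After shrinking $X_0$, we have $F_u\cap F_v=0$ for any two distinct points $u,v$ over the same point of $X_0$.
\end{lemma}

\begin{proof}
Otherwise, on some open set, two of the foliations intersect along a foliation of positive dimension. We then find $u\ne v$ such that $L_u\cap L_v$ contains a curve, so that $P_u\times_XP_v$ contains a compact curve through $(u,v)$. Its normalization $\Theta$ has non constant maps $b:\Theta\to P_u$ and $g:\Theta\to P_v$ with $\mu b=\mu g$, $b(\theta_0)=u$ and $g(\theta_0)=v$.

Let $\gamma\in\mathrm{Aut}(P_u)$ fix $u$ and be close to the identity. Then $\mu\gamma b$ lifts to a map $g_\gamma:\Theta\to U$ close to $g$, with $g_\gamma(\theta_0)=v$. The map $\rho g_\gamma$ sends a compact curve into a chart of $T$, so it is constant, equal to $\rho(v)$. Fix $\theta$ near $\theta_0$ with $b(\theta)\ne u$. The points $\gamma b(\theta)$ fill an open subset of $P_u$, so $\rho_v$ is constant on $L_u$. Hence $F_u=F_v$, contradicting Proposition \ref{prop:structure}.
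\end{proof}

The next lemma is a standard consequence of the Picard number being one.

\begin{lemma}\label{lem:bracket}
After shrinking $X_0$, the vector fields tangent to the $d$ foliations and their iterated brackets span $T_xX$ at every $x\in X_0$.
\end{lemma}

\begin{proof}
They generate a saturated involutive algebraic subsheaf $\mathcal D\subset T_X$. A general member of $\KK$ is tangent to $\mathcal D$ and avoids its singular set. The Bott connection shows that $\det(T_X/\mathcal D)$ has degree zero on this curve, so this line bundle is trivial. If $\mathcal D$ had corank $p>0$, we would get a nonzero holomorphic $p$-form on $X$.
\end{proof}

\subsection{Monodromy along the leaves}

\begin{lemma}\label{lem:meridian}
Let $X_1\subset X$ be a dense Zariski open set. For a general leaf $P$, every covering of $X_1$ whose pull-back to $P\cap\mu^{-1}(X_1)$ is trivial is itself trivial.
\end{lemma}

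\begin{proof}
As $X$ is simply connected, $\pi_1(X_1)$ is normally generated by the meridians of the prime divisors $B\subset X\setminus X_1$. Each $B$ is ample and meets every leaf, so some component of $\mu^{-1}(B)$ dominates $T$. A general leaf is transverse to this component at a point whose image is a smooth point of $X\setminus X_1$. It therefore contains a meridian of each $B$.
\end{proof}

Let $u,v$ lie over the same point of $X_0$. Denote by $W(u,v)$ the connected component through $(v,u)$ of the finite covering
$$P_v^0\times_XU\longrightarrow P_v^0.$$
We say that $u$ {\it is moved along} $v$ if $W(u,v)$ has degree at least two. The diagonal is a component of degree one. Hence, if $u\ne v$, every $(z,w)\in W(u,v)$ satisfies $z\ne w$. The degree of $W(u,v)$ does not change when $X_0$ is shrunk.

\begin{lemma}\label{lem:moved}
After shrinking $X_0$, the property that $u$ is moved along $v$ is locally constant in $(u,v)$, and every $u$ over $X_0$ is moved along some $v$.
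\end{lemma}

\begin{proof}
We have $d\ge2$. Indeed, $\mu$ would otherwise be an open immersion, and the closure of the preimage of a hypersurface of $T$ would be a divisor disjoint from a general leaf. Thus $U_0=\mu^{-1}(X_0)$ is a non trivial connected covering of $X_0$.

Choose a dense Zariski open set $T_1\subset T$ over which the leaves satisfy Lemma \ref{lem:meridian} for $X_0$, and over which $\rho:U_0\to T$ is a topological fiber bundle \cite[Corollaire 5.1]{Ve}. Shrink $X_0$ so that $U_0$ lies over $T_1$. The degree of $W(u,v)$ is then locally constant. So the pairs for which $u$ is moved along $v$ form a union of connected components of $U_0\times_XU_0$, which is nonempty by Lemma \ref{lem:meridian}. This union is a finite covering of the connected manifold $U_0$ by either projection.
\end{proof}

We fix $X_0$ as in these lemmas.

\section{Ruled surfaces and duality}\label{sec:duality}

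In this section, $\KK$ is unsplit. Let $u\ne v$ lie over the same point of $X_0$. By Lemma \ref{lem:disjoint},
$$\Sigma(u,v):=\rho_u(L_v)$$
is a germ of $k$-dimensional submanifold of $T$ at $\rho(u)$. It parametrizes the leaves near $P_u$ which meet $L_v$. We are going to show that it determines the position of $u$ in its leaf.

\begin{prop}\label{prop:key}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be two such pairs, with $\rho(u)=\rho(\tilde u)$ and $\Sigma(u,v)=\Sigma(\tilde u,\tilde v)$. If $u$ is moved along $v$, then $u=\tilde u$.
\end{prop}

\subsection{Sections of ruled surfaces}

Unsplitness is used only through the following construction.

\begin{lemma}\label{lem:ruled}
Let $\Theta_0$ be a dense Zariski open subset of a smooth projective curve $\Theta$. Let $a,b:\Theta_0\to U$ be distinct morphisms with $\rho a=\rho b$. There are a $\Pp^1$-bundle $S\to\Theta$, a morphism $f:S\to X$ and distinct sections $s_a,s_b$ with the following property. Over $\theta\in\Theta_0$, the ruling is a line of a leaf, on which $f=\mu$, and the sections cut it at $a(\theta)$ and $b(\theta)$. Moreover
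\begin{equation}\label{eq:sections}
s_a^2+s_b^2\ge0,
\end{equation}
and the inequality is strict if $a(\theta_0)=b(\theta_0)$ for some $\theta_0\in\Theta_0$.
\end{lemma}

\begin{proof}
Every line in a leaf is a limit of general lines. Since $\KK$ is proper, $\mu$ maps it birationally onto a member of $\KK$, which is free because $\mu$ is \'etale.

The family of lines joining $a(\theta)$ to $b(\theta)$ extends to all of $\Theta_0$, as the relative Grassmannian of lines is proper over $T$. It defines a morphism $\Theta_0\to\KK$, which extends to $\Theta$. Let $S$ be the pull-back of the universal family. The class $s_a-s_b$ is numerically a multiple of a ruling. So $(s_a-s_b)^2=0$, that is $s_a^2+s_b^2=2\,s_a\cdot s_b$.
\end{proof}

On the other hand, a curve mapped into a leaf tends to have non positive self-intersection. Let $f:S\to X$ be a morphism from a smooth surface and $C\subset S$ a smooth connected compact curve. Assume that $f|_C=\mu g$, where $g$ maps $C$ into one fiber of $\rho$. As $\mu$ is \'etale, $g$ extends to a lift $\tilde g:N\to U$ of $f$ on a connected neighborhood $N$ of $C$. Set $h=\rho\tilde g:N\to T$.

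\begin{lemma}\label{lem:negative}
If $h$ is not constant, then $C^2\le0$. If moreover $C^2=0$, then, after shrinking $N$, the map $h$ factors through a proper map from $N$ onto a disc, whose central fiber is supported on $C$.
\end{lemma}

\begin{proof}
We may assume that $h(N)$ lies in a chart centered at the point $h(C)$. Choose a coordinate $t$ with $t\circ h\not\equiv0$, and write $\mathrm{div}(t\circ h)=mC+D$, with $m>0$ and $D$ effective not containing $C$. Then $mC^2+D\cdot C=0$, whence $C^2\le0$.

If $C^2=0$, then $D$ is disjoint from $C$, so $t\circ h$ is proper from a smaller neighborhood of $C$ onto a disc. The map $h$ takes values in a chart, so it is constant on the compact connected fibers of the Stein factorization of $t\circ h$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Assume $u\ne\tilde u$, and set $W=W(u,v)$ and $\tilde W=W(\tilde u,\tilde v)$. Both are immersed in $T$ by $(z,w)\mapsto\rho(w)$, and the images of their germs at the base points coincide. Therefore $W\times_T\tilde W$ has an irreducible component through the base point which dominates $W$. Write its points as $\zeta=(z,w,\tilde z,\tilde w)$, and let $Z$ be the open subset where $w\ne\tilde w$. It is not empty, since $u\ne\tilde u$.

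For $\zeta\in Z$, let $\ell_\zeta\subset P_w$ be the line through $w$ and $\tilde w$. As $F_w\cap F_z=0$, the map $\rho_z\mu$ sends the germ $(\ell_\zeta,w)$ onto a germ of smooth curve
$$\Gamma_\zeta\subset(T,\rho(v)).$$

\textbf{Step 1: $\Gamma_\zeta$ does not depend on $\zeta$.}
Any two points of $Z$ lie on an irreducible curve in $Z$. Let $\Theta_0$ be its normalization, and apply Lemma \ref{lem:ruled} with $a=w$ and $b=\tilde w$. The maps $z$ and $\tilde z$ extend to morphisms $\Theta\to P_v$ and $\Theta\to P_{\tilde v}$, which lift $f|_{s_a}$ and $f|_{s_b}$.

Apply Lemma \ref{lem:negative} to $s_a$ and the lift $z$. On the ruling $\ell_\zeta$, the map $h$ is $\rho_z\mu$, so it is not constant and $s_a^2\le0$. In the same way $s_b^2\le0$. By (\ref{eq:sections}) we get $s_a^2=0$, so $h$ factors as $N\to\Delta\to T$ with $\Delta$ a disc. The germ of each ruling maps onto the germ $(\Delta,0)$. Hence, all along $\Theta_0$, the germ $\Gamma_\zeta$ is the image of $(\Delta,0)$. We denote this common germ by $\Gamma$.

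\textbf{Step 2: a second ruled surface.}
Since $W\to P_v^0$ has degree at least two and $Z$ dominates $W$, there are points $\zeta_1,\zeta_2\in Z$ lying over $(z,w_1)$ and $(z,w_2)$, with the same $z$ and with $w_1\ne w_2$. The three points $z,w_1,w_2$ are distinct and have the same image in $X_0$.

Let $\ell_i=\ell_{\zeta_i}$, and let $C_i$ be the component of $\ell_i\times_XU$ through $(w_i,z)$. It is a smooth curve, mapped to $T$ by applying $\rho$ to the second factor. By Step 1, its germ at $(w_i,z)$ is sent isomorphically onto $\Gamma$. So $C_1\times_TC_2$ contains an irreducible curve through the base point which dominates $C_1$ and $C_2$. Let now $\Theta_0$ be its normalization, and $\theta_0$ the base point. We get morphisms $a,b:\Theta_0\to U$ and non constant morphisms $g_i:\Theta\to\ell_i$ such that
$$\rho a=\rho b,\qquad \mu a=\mu g_1,\qquad \mu b=\mu g_2,$$
$$a(\theta_0)=b(\theta_0)=z,\qquad g_i(\theta_0)=w_i.$$
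The maps $a$ and $b$ are distinct, because $L_{w_1}\cap L_{w_2}$ contains no curve. Lemma \ref{lem:ruled} provides a ruled surface with $s_a^2+s_b^2>0$.

Apply Lemma \ref{lem:negative} to $s_a$ and the lift $g_1$. The ruling over $\theta_0$ is a line of $P_z$ through $z$, on which $h=\rho_{w_1}\mu$. This is not constant, as $F_z\cap F_{w_1}=0$. So $s_a^2\le0$. Using $g_2$, we get $s_b^2\le0$ as well, a contradiction. \qed

\section{Extension of local equivalences}\label{sec:extension}

\begin{thm}\label{thm:main}
Let $X\ne\Pp^n$ and $X'$ be Fano manifolds of Picard number one, with minimal families $\KK$ and $\KK'$ whose varieties of minimal rational tangents are unions of linear spaces. Let $\varphi$ be a local equivalence. If $\KK'$ is unsplit, then $\varphi$ is the restriction of a rational map $X\dashrightarrow X'$. If $\KK$ is also unsplit, this map is birational.
\end{thm}

The integers $n,k,d$ are the same on both sides, and we use primes for the objects attached to $X'$. We may move the base point $x$ in the domain of $\varphi$, so we assume that $x\in X_0$ and $x'=\varphi(x)\in X_0'$.

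Number the points $u_i$ over $x$ and $u_i'$ over $x'$ so that $\varphi$ sends the $i$-th foliation to the $i$-th foliation. Writing $\rho_i=\rho_{u_i}$, we get germs of biholomorphisms $\chi_i$ from $T$ to $T'$ such that
\begin{equation}\label{eq:dual}
\rho_i'\circ\varphi=\chi_i\circ\rho_i.
\end{equation}
For $y$ near $x$ and $i\ne j$, let $\Sigma_{ij}(y)$ be the image by $\rho_i$ of the germ at $y$ of the leaf of the $j$-th foliation. Then
\begin{equation}\label{eq:Sigma}
\Sigma'_{ij}(\varphi(y))=\chi_i(\Sigma_{ij}(y)).
\end{equation}

\subsection{Algebraicity}

A holomorphic germ between algebraic manifolds is {\it algebraic} if its graph lies in an algebraic variety of the same dimension. Such germs are stable under composition, differentiation and the inverse function theorem. For each $i$, we choose algebraic local coordinates $(p,t)\in\CC^k\times\CC^{n-k}$ centered at $x$ in which $\rho_i(p,t)=t$. We denote by $j^r\chi_i$ the collection of derivatives of $\chi_i$ of order at most $r$.

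\begin{lemma}\label{lem:formula}
For a suitable base point, there are an integer $r$ and algebraic germs $R_1,\ldots,R_d$ such that, in the coordinates attached to $i$,
$$\varphi(p,t)=R_i\left(p,t,j^r\chi_i(t)\right).$$
\end{lemma}

\begin{proof}
Given $i$, choose $j$ such that $u_i'$ is moved along $u_j'$ (Lemma \ref{lem:moved}). Let $J_r(y)$ be the $r$-jet of $\Sigma_{ij}(y)$ at $\rho_i(y)$. This is an algebraic map to the manifold of $r$-jets of $k$-dimensional submanifolds of $T$. Define $J_r'$ on $X'$ in the same way.

We claim that $J_r'$ is generically immersive for large $r$. The kernels of $dJ_r'$ decrease with $r$, so their generic dimension is constant from some $r_0$ on. On an open set where $J_{r_0}'$ has maximal rank, all the maps $J_r'$ are then locally constant on the fibers of $J_{r_0}'$. If these fibers had positive dimension, two distinct nearby points of a leaf of the $i$-th foliation would have the same germ $\Sigma'_{ij}$. This contradicts Proposition \ref{prop:key} applied to $X'$.

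Move the base point so that, for all $i$, the map $J_r'$ is immersive at $x'$. It then has an algebraic left inverse. By (\ref{eq:Sigma}), the jet $J_r'(\varphi(p,t))$ is an algebraic function of $J_r(p,t)$ and $j^r\chi_i(t)$. We conclude by composing with the left inverse.
\end{proof}

\begin{prop}\label{prop:algebraic}
The germ $\varphi$ is algebraic.
\end{prop}

\begin{proof}
Call an algebraic germ $g:(\CC^m,0)\to(X,x)$ {\it good} if $(\partial^\alpha\varphi)\circ g$ is algebraic for every multi-index $\alpha$, including $\alpha=0$. This does not depend on the algebraic coordinates, and the constant germ is good.

Let $g=(p(s),t(s))$ be good, written in the coordinates attached to $i$. Define
$$g^{(i)}:(\CC^m\times\CC^k,0)\to(X,x),\qquad (s,q)\mapsto(p(s)+q,\,t(s)).$$
By (\ref{eq:dual}), all derivatives of $\chi_i$, evaluated at $t(s)$, are algebraic in $s$. Differentiating the formula of Lemma \ref{lem:formula}, we see that $g^{(i)}$ is good.

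Take now a good germ $g$ whose generic rank is as large as possible. Near a general value of $s$, its image is a submanifold $M$. The rank of $g^{(i)}$ at $(s,0)$ is at most $\dim M$, so all the foliations are tangent to $M$. By Lemma \ref{lem:bracket}, $M$ is open in $X$. Since $g$ and $\varphi\circ g$ are algebraic, so is $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:algebraic}, the Zariski closure of the graph of $\varphi$ is irreducible of dimension $n$. Over a suitable dense Zariski open set $X_1\subset X_0$, it is a connected finite covering
$$Y\subset X_1\times X_0',\qquad Y\to X_1,$$
whose projection to $X_0'$ is \'etale. Its local branches are local equivalences by analytic continuation, and each of them is determined by its value at one point. We have to show that $Y\to X_1$ is trivial. By Lemma \ref{lem:meridian}, it suffices to show that it is trivial along each leaf.

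Let $u$ lie over a point $x\in X_1$, let $\varphi$ be any branch at $x$, and let $\gamma$ be a loop in $P_u\cap\mu^{-1}(X_1)$ based at $u$. Continuation along $\mu\gamma$ gives branches $\varphi_s$, $s\in[0,1]$, with $\varphi_0=\varphi$. Each $\varphi_s$ has a unique lift $\psi_s:(U,\gamma(s))\to U'$ sending fibers of $\rho$ into fibers of $\rho'$. Thus $\rho'\psi_s=\chi_s\rho$ for some germ $\chi_s$ at $\rho(u)$. The germs $\psi_s$ are analytic continuations of each other, and $\rho\gamma$ is constant. So $\chi_s=\chi$ does not depend on $s$. In particular, the points $u'=\psi_0(u)$ and $\tilde u'=\psi_1(u)$ lie in the same fiber of $\rho'$.

Choose $v'$ such that $u'$ is moved along $v'$. Let $v\in\mu^{-1}(x)$ correspond to $v'$ by $\varphi_0$, and let $\tilde v'$ correspond to $v$ by $\varphi_1$. Applying (\ref{eq:Sigma}) to both branches, we get
$$\Sigma'(u',v')=\chi(\Sigma(u,v))=\Sigma'(\tilde u',\tilde v').$$
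Proposition \ref{prop:key} gives $u'=\tilde u'$. Hence $\varphi_0(x)=\varphi_1(x)$, and $\varphi_0=\varphi_1$.

This proves that $\varphi$ is rational. If $\KK$ is unsplit, the same argument applies to $\varphi^{-1}$. \qed

\section{From birational maps to isomorphisms}

When $X\subset\Pp^N$ and $\KK$ is a family of lines, the leaves are linear subspaces. We then denote by $\bar T$ the normalization of the closure of their family in the Grassmannian, by $\bar U\to\bar T$ the tautological $\Pp^k$-bundle, and by $\bar\mu:\bar U\to X$ the evaluation map, which has degree $d$. Let $I(X)$ be the set of points over which $\bar\mu$ has an infinite fiber. It is closed of codimension at least two. A general leaf avoids it as soon as its codimension exceeds $k$.

\begin{thm}\label{thm:iso}
In the setting of Theorem \ref{thm:main}, assume that both families are unsplit. Then $\varphi$ extends to an isomorphism $X\to X'$ in each of the following cases:
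\begin{enumerate}
\item $k=1$, that is, the varieties of minimal rational tangents are finite;
\item both families consist of lines, and general leaves avoid $I(X)$ and $I(X')$ respectively.
\end{enumerate}
\end{thm}

We still denote by $\varphi$ the birational extension. It lifts to a birational map $\Phi:U\dashrightarrow U'$ preserving the fibrations. On a general leaf, $\Phi$ is a Cremona transformation of $\Pp^k$, of some degree $\delta$. The following argument is that of \cite{HM01}.

\begin{lemma}\label{lem:linear}
If $\delta=1$, then $\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
A general member of $\KK$ lies in the domain of $\varphi$ and meets every divisor of $X$. Its image is a general member of $\KK'$, and so avoids any given subvariety of codimension two. Hence $\varphi$ contracts no divisor, and neither does $\varphi^{-1}$. So $\varphi$ is an isomorphism in codimension one, and identifies the anticanonical rings of the Fano manifolds $X$ and $X'$.
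\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
For $k=1$ we have $\delta=1$. Consider the second case, and let $\omega=\det\Omega_{\bar U/\bar T}$.

Let $C\subset X\setminus I(X)$ be an irreducible complete curve meeting $X_0$. Over $X\setminus I(X)$ the map $\bar\mu$ is finite onto a smooth variety, so every component of $\bar\mu^{-1}(C)$ dominates $C$. Taking the norm of $\omega$ and using that the Picard number is one, we get
\begin{equation}\label{eq:norm}
\omega\cdot\bar\mu^{-1}(C)=(\bar\mu_*\omega)\cdot C=\beta\deg C
\end{equation}
for a constant $\beta$.

Take a general line $\ell$ in a general leaf $P$. One component of $\bar\mu^{-1}(\ell)$ is the line $\tilde\ell$ in the corresponding fiber of $\bar U$, and $\omega\cdot\tilde\ell=-(k+1)$. Let $D$ be the union of the other components, and set
$$\alpha:=\omega\cdot D=\beta+k+1.$$

\textbf{Step 1: $\alpha>0$.}
On the normalization of each component of $D$, consider the map
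$$T_{\bar U/\bar T}\longrightarrow\bar\mu^*T_X\longrightarrow\bar\mu^*N_{P/X}\simeq\OO\otimes T_{[P]}T.$$
It is generically injective by Lemma \ref{lem:disjoint}. Hence $\omega$ has nonnegative degree on this component, and degree zero only if the image is a constant subspace.

If $\alpha=0$, this holds for general $\ell$. In the notation of section \ref{sec:extension}, the image by $d\rho_i$ of the tangent space to the $j$-th foliation is then constant along the fibers of $\rho_i$. It defines locally a distribution of rank $k$ on $T$, of which $\Sigma_{ij}(y)$ is the integral manifold through $\rho_i(y)$. So $\Sigma_{ij}(y)$ depends only on $\rho_i(y)$, for all $i\ne j$. This contradicts Lemma \ref{lem:moved} and Proposition \ref{prop:key}.

\textbf{Step 2: $\alpha\ge\delta\alpha'$.}
Since $\bar U$ is normal, its singular set and the indeterminacy set of $\Phi:\bar U\dashrightarrow\bar U'$ have codimension at least two. The general line $\ell$ avoids their images, and also the indeterminacy set of $\varphi$. Near $\bar\mu^{-1}(\ell)$, the Jacobian of $\Phi$ along the fibers is therefore a holomorphic map $\Phi^*\omega'\to\omega$. It does not vanish identically on any component of $D$, because these components dominate $\ell$. So $\alpha\ge\omega'\cdot\Phi(D)$.

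The curve $\varphi(\ell)$ has degree $\delta$ and lies in a general leaf of $X'$, so it avoids $I(X')$. Thus $\Phi$ maps $\bar\mu^{-1}(\ell)$ birationally onto $\bar\mu'^{-1}(\varphi(\ell))$. Formula (\ref{eq:norm}) on $X'$ gives
$$\omega'\cdot\Phi(D)=\delta\beta'-\omega'\cdot\Phi(\tilde\ell)=\delta\beta'+\delta(k+1)=\delta\alpha'.$$

Applying Step 2 to $\varphi^{-1}$, we also get $\alpha'\ge\alpha$. As $\alpha$ and $\alpha'$ are positive, $\delta=1$, and we conclude by Lemma \ref{lem:linear}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Families that split}

Following \cite[Example 1.7]{Hw17}, let $X_1$ and $X_2$ be double covers of a smooth cubic threefold $V$, branched along two general quadric sections. The preimages of the lines of $V$ form minimal families of conics with $k=1$. The induced local equivalence between $X_1$ and $X_2$ is multivalued, so Theorem \ref{thm:main} fails without unsplitness. The covering $X_1\to V$ shows that the extension need not be birational when only $\KK'$ is unsplit.

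\subsection{Cremona transformations of the leaves}

Equivalences of webs of planes with $\delta>1$ do exist. Let $H\subset\mathrm{PGL}_3(\CC)$ be the stabilizer of the Hesse pencil $\langle xyz,\,x^3+y^3+z^3\rangle$, and let $M$ be the closure of its orbit in the Grassmannian of pencils of cubics. The pencils
$$\langle xyz,\ ax^3+by^3+cz^3\rangle,\qquad(a:b:c)\in\Pp^2,$$
form a plane in $M$. Its translates form a web with four planes through a general point, one for each triangle of the pencil.

The group $H$ is generated by permutation matrices, diagonal matrices and the Fourier matrix (see \cite{AD}), and is stable under $g\mapsto{}^tg^{-1}$. So $gH\mapsto{}^tg^{-1}H$ is a birational involution of $M$. It preserves the web, and acts on the plane above by $(a:b:c)\mapsto(bc:ca:ab)$. We do not claim that $M$ is smooth, so this is not offered as a counterexample for Fano manifolds.

\subsection{Open questions}

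\begin{itemize}
\item {\bf Biregularity}: can $\delta>1$ occur in Theorem \ref{thm:main}, with both families unsplit?
\item {\bf Split families}: for $k\ge2$, does Theorem \ref{thm:main} hold for all minimal families?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ar} C. Araujo, {\it Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. 335 (2006).

\bibitem{AD} M. Artebani, I. Dolgachev, {\it The Hesse pencil of plane cubic curves}, Enseign. Math. 55 (2009).

\bibitem{Hw07} J.-M. Hwang, {\it Deformation of holomorphic maps onto Fano manifolds of second and fourth Betti numbers 1}, Ann. Inst. Fourier 57 (2007).

\bibitem{Hw09} J.-M. Hwang, {\it Unobstructedness of deformations of holomorphic maps onto Fano manifolds of Picard number 1}, arXiv:0908.2009.

\bibitem{Hw17} J.-M. Hwang, {\it Geometry of webs of algebraic curves}, Duke Math. J. 166 (2017); arXiv:1605.05018.

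\bibitem{HM01} J.-M. Hwang, N. Mok, {\it Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1}, J. Math. Pures Appl. 80 (2001).

\bibitem{HM04} J.-M. Hwang, N. Mok, {\it Birationality of the tangent map for minimal rational curves}, Asian J. Math. 8 (2004).

\bibitem{IM} A. Iliev, L. Manivel, {\it Severi varieties and their varieties of reductions}, J. Reine Angew. Math. 585 (2005).

\bibitem{Ko} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Ve} J.-L. Verdier, {\it Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).

\end{thebibliography}

\end{document}
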